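\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{condition}[lemma]{Condition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Kmc}{\mathcal{K}}
\newcommand{\Amc}{\mathcal{A}}
\newcommand{\Smc}{\mathcal{S}}
\newcommand{\Wmc}{\mathcal{W}}
\newcommand{\Nmc}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Large Deviations for Queueing Networks\\ and the Extent of the Reneging Paradox}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent In the M/M/1+M queue, the exponential decay rate of atypical long run reneging does not depend on how impatient the customers are. This paper determines when this \emph{reneging paradox} holds in a network. The model is a generalized Jackson network, stable or not, with general interarrival, service and patience distributions. The quantity studied is a weighted sum of the reneging counts at the stations. If the weights never increase along a route, as is the case for the total count, this sum satisfies a large deviation principle. Its rate function is given by a finite dimensional formula in which the patience distributions do not appear. The condition on the weights is also necessary: whenever it is violated, there is a Markovian network with the same routing whose decay rate depends on the individual reneging rates. For stable Markovian networks with a unique bottleneck, an explicit inequality decides whether the paradox holds at low levels of reneging. In particular, it fails for the second of two M/M/1+M queues in series when the first server is the slower one.

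\medskip
\noindent\textbf{AMS subject classifications:} 60F10, 60K25, 90B15.

\medskip
\noindent\textbf{Keywords:} Generalized Jackson network, reneging, large deviations, insensitivity, time reversal, the reneging paradox
\end{abstract}

\section{Introduction.}

Atar, Budhiraja, Dupuis and Wu \cite{ABDW1} studied the M/M/1+M queue with arrivals and services accelerated by a factor $n$ and patience left unchanged. For arrival rate at least the service rate, they computed the decay rate of the probability that the reneging count over a long interval $[0,T]$ is atypically large or small. They found that it does not involve the per-customer reneging rate $\theta$, and called this the reneging paradox at the large deviations (LD) scale. Its practical meaning is that reneging can be controlled without any knowledge of the customers' patience. In \cite{ABDW2} the same authors used the result to obtain bounds for non-Markovian queues. A related insensitivity at the law of large numbers (LLN) scale appears in \cite{PW}. Networks with reneging have been studied in heavy traffic \cite{RW,CGI}, but we know of no LD analysis of their reneging counts.

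A single exponential queue says little about how general the paradox is, because a change of $\theta$ amounts to a change of $n$ and $T$ that preserves $nT$. A network has one patience distribution for each station, and no such rescaling is available. We consider a generalized Jackson network with reneging counts $R_1,\dots,R_K$, and a weighted count $c\cdot R$ with $c\ge0$. The weights are called \emph{monotone} if $c_k\ge c_i$ whenever a customer can move from station $k$ to station $i$. The main conclusion is the following.
\begin{quote}
\emph{For given routing, the paradox holds for $c\cdot R$ in every network if and only if the weights are monotone.}
\end{quote}
Sufficiency is Theorem \ref{thm:main}. It gives a full large deviation principle (LDP) and a formula for the rate function. It makes no assumption on the load or on the tails of the distributions, and $n$ and $T$ may tend to infinity in either order or together. Necessity is Theorem \ref{thm:nec}, which needs only exponential distributions. It rests on Theorem \ref{thm:dich}, an explicit criterion for stable Markovian networks with given rates. Theorem \ref{thm:single} identifies the decay rate for the count at a single station when that station has by far the most patient customers.

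The following heuristic explains the dichotomy. Suppose the network is held for a long time at constant, atypical, arrival, service and routing rates. At an overloaded station the queue settles at whatever level makes reneging absorb the excess, and this costs nothing. Minimizing the cost of the atypical rates therefore gives a candidate $C$ for the rate function which is free of the patience distributions. A network, however, offers a second mechanism. A station can store customers and later release them in a burst, and this may be a cheaper way to overload a station downstream. Storage is free only over times shorter than the patience at the upstream station. The burst produces reneging only if it outlasts the patience at the downstream station. Whether the mechanism is available thus depends on the ratio of the two patience times. For monotone weights it is of no use, since a stored customer is worth at least as much where it is as anywhere it can be sent.

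The cost of a set of constant rates is the one familiar from sample path LDPs for networks without reneging \cite{AD,Ign,Lel,Puh}, and the decomposition according to the set of busy stations goes back to \cite{DEW,DE}. Those results do not apply here, as the queue lengths do not determine the future reneging. We do not use a sample path LDP. Instead, a pigeonhole argument produces a time scale on which almost every busy period is either very short or very long. On that scale one can use a different exponential supermartingale for each set of busy stations, and the patience times enter only through two crude counts. A rearrangement of flows then matches the resulting bound with $C$. For the converse we use time reversal, as in the analysis of overflow in Jackson networks \cite{AHT}; see \cite{Puh2} for recent work on optimal overflow paths.

We do not treat multiclass stations or the many-server scaling. When the paradox fails, we do not compute the decay rate for patience times of comparable size.

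\subsection{Notation.}

Inequalities between vectors are coordinatewise, and $|x|\doteq\sum_k|x_k|$. The convex conjugate of $g$ is $g^*$, and $H(\cdot|\cdot)$ is relative entropy. Rate functions have compact level sets. A sequence of random variables $Y_N\ge0$ is \emph{negligible} if $N^{-1}\log\PP(Y_N>\eps N)\to-\infty$ for every $\eps>0$. Constants are denoted by $\kappa,\kappa_1,\dots$.

\section{Large Deviations for Networks with Reneging.}

\subsection{State dynamics.}

The single server stations are labeled by $\Kmc\doteq\{1,\dots,K\}$, and the outside by $0$. External arrivals at a station $k\in\Amc\subset\Kmc$ form a renewal process with interarrival law $A_k$ of mean $1/\lambda_k$. We set $\lambda_k\doteq0$ for $k\notin\Amc$. Service times at station $k$ have law $S_k$ of mean $1/\mu_k$. The $A_k$ and $S_k$ are arbitrary laws on $(0,\infty)$ with finite means. A customer served at $k$ moves to $i\in\Kmc\cup\{0\}$ with probability $P_{ki}$. The matrix $P\doteq(P_{ki})_{k,i\in\Kmc}$ has spectral radius less than one, and every station can be reached from $\Amc$.

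Each arrival at station $k$, external or not, starts a \emph{visit}. A visit has a patience time with distribution function $F_k^N$ on $(0,\infty)$. If service has not begun when this time runs out, the customer leaves the network. All the primitive variables are independent. Servers neither idle in the presence of customers nor preempt. The next customer to be served is chosen by any rule that depends on the past and on the patience times of those present. Simultaneous transitions are processed in a fixed order.

An interarrival time, or a service together with its destination, is called an \emph{activity}. The arrival stream or server that produces it is its \emph{clock}, and its completion is an \emph{event}.

The network is observed over $[0,N]$, where $N\to\infty$ along an arbitrary sequence. Only the patience laws and the initial state depend on $N$. The initial state is deterministic and has $o(N)$ customers, with arbitrary remaining patience times. Each activity in progress at time zero either starts afresh or has a prescribed remainder, whose duration is bounded uniformly in $N$. Let $Q_k(s)$ be the number of customers at station $k$, and $R_k(s)$ the number who renege there by time $s$. The net input
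\[
X_k(s)\doteq Q_k(s)-Q_k(0)+R_k(s)
\]
equals the number of arrivals at $k$ minus the number of service completions there.

Throughout, patience is long compared with a service time and short compared with the horizon.

\begin{condition}\label{cond}
For all $k\in\Kmc$ and $x\in(0,\infty)$, $F_k^N(x)\to0$ and $F_k^N(xN)\to1$.
\end{condition}

In the scaling of \cite{ABDW1}, the patience laws $F_k$ are fixed, all activities are accelerated by $n$, and the horizon is $T$. After time is multiplied by $n$, this is the above model with
\begin{equation}\label{eq:scale}
N=nT,\qquad F_k^N(x)=F_k(x/n).
\end{equation}
For any laws $F_k$ on $(0,\infty)$, Condition \ref{cond} holds along every sequence with $n\to\infty$ and $T\to\infty$. Our results therefore cover the joint limit and both iterated limits.

\subsection{Rate function and the large deviation principle.}

For a positive random variable $\xi$, let
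\begin{equation}\label{eq:m}
m(s)\doteq\inf\{y\in\R:\EE e^{s-y\xi}\le1\},\qquad s\in\R.
\end{equation}
This is the usual cumulant function of the associated renewal process (cf.\ \cite{GW}). If $\xi$ is exponential with rate $\mu$, then $m(s)=\mu(e^s-1)$. Write $a_k$ and $m_k$ for the function \eqref{eq:m} of $A_k$ and $S_k$, respectively, with $a_k\equiv0$ for $k\notin\Amc$.

A \emph{flow} is a pair $w=(f,b)$. Here $f_{ki}\ge0$ is the rate of moves from $k$ to $i$, for $k,i\in\Kmc\cup\{0\}$, with $f_{00}=0$, and $b_k\in[0,1]$ is the fraction of time that server $k$ is busy. The throughput and the net input rate at $k\in\Kmc$ are
\[
d_k\doteq\sum_{i=0}^Kf_{ki},\qquad r_k(w)\doteq\sum_{i=0}^Kf_{ik}-d_k .
\]
The cost of $w$ is
\begin{equation}\label{eq:J}
J(w)\doteq\sum_{k\in\Kmc}a_k^*(f_{0k})+\sum_{k\in\Kmc}\Big[b_km_k^*\Big(\frac{d_k}{b_k}\Big)+\sum_{i=0}^Kf_{ki}\log\frac{f_{ki}}{d_kP_{ki}}\Big].
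\end{equation}
When $b_k=0$, the bracket is $0$ if $d_k=0$ and $\infty$ otherwise. The set of \emph{equilibria} is
\[
\Smc\doteq\{w: r(w)\ge0,\text{ and } b_k=1\text{ whenever }r_k(w)>0\}.
\]
Let $\nu$ be the solution of the traffic equation (cf.\ \cite{GM})
\begin{equation}\label{eq:traffic}
\nu=\mu\wedge(\lambda+P^{\top}\nu).
\end{equation}
The \emph{nominal flow} $w^\circ\in\Smc$ has $f^\circ_{0k}=\lambda_k$, $f^\circ_{ki}=\nu_kP_{ki}$ and $b^\circ_k=\nu_k/\mu_k$.

Fix weights $c\in\R_+^K$, and let $\gamma_0\doteq c\cdot r(w^\circ)$. Define
\begin{equation}\label{eq:C}
\Psi(t)\doteq\max_{w\in\Smc}\{t\,c\cdot r(w)-J(w)\},\qquad C(\gamma)\doteq\sup_{t\in\R}\{t\gamma-\Psi(t)\}.
\end{equation}
The patience laws play no role in these definitions. Finally, for $p\in\R^K$ and $\Lambda\subset\Kmc$, with the convention $p_0\doteq0$, let
\[
h_k(p)\doteq m_k\Big(\log\sum_{i=0}^KP_{ki}e^{p_i-p_k}\Big),\qquad
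\Phi_\Lambda(p)\doteq\sum_{k\in\Kmc}a_k(p_k)+\sum_{k\in\Lambda}h_k(p)+\sum_{k\notin\Lambda}h_k(p)^+ .
\]
Recall that $c$ is monotone if $c_k\ge c_i$ for all $k,i\in\Kmc$ with $P_{ki}>0$.

\begin{theorem}\label{thm:main}
Assume Condition \ref{cond}.
\begin{enumerate}[(a)]
\item For every $c\in\R_+^K$ and every open $O\subset\R$,
\[
\liminf_{N\to\infty}\frac1N\log\PP\big(c\cdot R(N)/N\in O\big)\ge-\inf_{O}C .
\]
\item If $c$ is monotone, then $c\cdot R(N)/N$ satisfies the LDP with speed $N$ and rate function $C$. Moreover,
\begin{equation}\label{eq:formula}
\Psi(t)=\begin{cases}
\displaystyle\max_{\Lambda\subset\Kmc}\ \inf\{\Phi_\Lambda(p):p_k=tc_k\text{ for }k\in\Lambda\},& t\ge0,\\[8pt]
\inf\{\Phi_\emptyset(p):p\ge tc\},& t\le0.
\end{cases}
\end{equation}
\end{enumerate}
\end{theorem}

Constant weights are monotone. Thus \emph{the total reneging count obeys the paradox in every generalized Jackson network}.

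\subsection{Failure of the paradox.}

A network is \emph{Markovian} if the $A_k$ and $S_k$ are exponential. Consider the scaling \eqref{eq:scale}, with empty initial state and with $F_k$ exponential of rate $\theta_k>0$. Let
\[
\chi^+_\theta(\gamma)\doteq\limsup_{n,T\to\infty}\frac1{N}\log\PP(c\cdot R(N)\ge\gamma N),\qquad
\chi^-_\theta(\gamma)\doteq\liminf_{n,T\to\infty}\frac1{N}\log\PP(c\cdot R(N)>\gamma N).
\]
The iterated limits considered in \cite{ABDW1} lie between these two numbers.

\begin{theorem}\label{thm:nec}
Fix $\Amc$, $P$ and weights $c$ that are not monotone. There is a Markovian network with this $\Amc$ and $P$ such that, for every sufficiently small $\gamma>0$, there are $\theta,\theta'\in(0,\infty)^K$ with $\chi^+_{\theta}(\gamma)<\chi^-_{\theta'}(\gamma)$.
\end{theorem}

The dependence on patience is exhibited by two extreme regimes. Say that station $j$ is \emph{patient} if there are $L_N\to\infty$ with $L_N=o(N)$ such that, for all $x\in(0,\infty)$,
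\[
F_j^N(xL_N)\to0,\qquad F_k^N(xL_N)\to1\quad\text{for }k\ne j.
\]
Say that $j$ is \emph{impatient} if this holds with the limits $0$ and $1$ interchanged.

A Markovian network is \emph{stable} if $\rho_k\doteq\nu_k/\mu_k<1$ for all $k$. In this case $\gamma_0=0$. For $c\ne0$ let
\begin{equation}\label{eq:tstar}
t_*\doteq\min_{k:c_k>0}\frac{\log(1/\rho_k)}{c_k}.
\end{equation}
Suppose the minimum is attained at a single station $j$, the bottleneck. Let $\omega_k$ be the probability that a customer leaving server $k$ later visits $j$, in the absence of reneging. The criterion is
\begin{equation}\label{eq:star}
1+\Big(\frac1{\rho_j}-1\Big)\omega_k\le\frac1{\rho_k}\qquad\text{for all }k\ne j .
\end{equation}
It says that no other station is overloaded while a long queue at $j$ drains in the time reversed network.

\begin{theorem}\label{thm:dich}
Consider a stable Markovian network that starts empty and has a unique bottleneck $j$. There are $\gamma_1>0$ and $t_1>t_*$ such that the following hold for all $\gamma\in(0,\gamma_1)$ and all patience laws satisfying Condition \ref{cond}.
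\begin{enumerate}[(a)]
\item If \eqref{eq:star} holds, or if $j$ is impatient, then
\[
\lim_{N\to\infty}\frac1N\log\PP(c\cdot R(N)\ge\gamma N)=\lim_{N\to\infty}\frac1N\log\PP(c\cdot R(N)>\gamma N)=-t_*\gamma .
\]
\item If \eqref{eq:star} fails and $j$ is patient, then
\[
\limsup_{N\to\infty}\frac1N\log\PP(c\cdot R(N)\ge\gamma N)\le-t_1\gamma .
\]
\end{enumerate}
\end{theorem}

By Theorem \ref{thm:main}(a), no choice of patience laws gives a faster decay than $C$. For the count at one station, this bound is attained.

\begin{theorem}\label{thm:single}
Consider a general network satisfying Condition \ref{cond}, and let $c$ be the $j$th unit vector. Then
\begin{equation}\label{eq:single}
\Psi(t)=\big(\inf\{\Phi_{\{j\}}(p):p\ge0,\ p_j=t\}\big)^+,\qquad t\ge0 .
\end{equation}
If $j$ is patient, then for $\gamma\ge\gamma_0$,
\[
-C(\gamma+)\le\liminf_{N\to\infty}\frac1N\log\PP(R_j(N)>\gamma N)\le\limsup_{N\to\infty}\frac1N\log\PP(R_j(N)\ge\gamma N)\le-C(\gamma).
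\]
\end{theorem}

\section{Properties of the Rate Function.}

The set $\{(s,y):\EE e^{s-y\xi}\le1\}$ is closed and convex, and $\EE e^{-y\xi}$ decreases from $\infty$ to $0$ as $y$ runs over $\R$. Hence $m$ is finite, convex and nondecreasing, $m(0)=0$, and
\begin{equation}\label{eq:mle}
\EE e^{s-m(s)\xi}\le1 .
\end{equation}
Jensen's inequality gives $m(s)\ge s/\EE\xi$. Thus $m^*$ is nonnegative and superlinear, is infinite on $(-\infty,0)$, and vanishes at $1/\EE\xi$.

It follows that $J$ is nonnegative, convex and lower semicontinuous, that $J(w)/|f|\to\infty$ as $|f|\to\infty$, and that $J(w^\circ)=0$. The bracket in \eqref{eq:J} is convex and positively homogeneous in $(f_{k\cdot},b_k)$, hence subadditive. It vanishes when $f_{ki}=b_k\mu_kP_{ki}$ for all $i$.

The right side of \eqref{eq:traffic} is a monotone map of $\nu$, and a contraction in a suitable norm. So $\nu$ is unique and depends continuously on $(\lambda,\mu)$. It lies above every subsolution and below every supersolution. All $\nu_k$ are positive, since every station can be reached.

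The function $\gamma\mapsto\inf\{J(w):w\in\Smc,\ c\cdot r(w)=\gamma\}$ is lower semicontinuous and superlinear, and its conjugate is $\Psi$. Therefore $C$ is its convex hull (see \cite[Corollary 3.47]{RoW}). That is, $C$ is a rate function, and when $C(\gamma)<\infty$,
\begin{equation}\label{eq:mix}
C(\gamma)=\min\big\{\tau J(w^1)+(1-\tau)J(w^2):\ \tau\,c\cdot r(w^1)+(1-\tau)\,c\cdot r(w^2)=\gamma\big\},
\end{equation}
the minimum being over $w^1,w^2\in\Smc$ and $\tau\in[0,1]$. Since $\Psi(t)\ge t\gamma_0$, the supremum in \eqref{eq:C} may be restricted to $t\ge0$ when $\gamma\ge\gamma_0$, and to $t\le0$ when $\gamma\le\gamma_0$.

\subsection{Duality and rearrangement of flows.}

For $p\in\R^K$,
\begin{equation}\label{eq:parts}
p\cdot r(w)=\sum_{k\in\Kmc}p_kf_{0k}+\sum_{k\in\Kmc}\sum_{i=0}^Kf_{ki}(p_i-p_k).
\end{equation}
Maximizing successively over $f_{k\cdot}/d_k$, $d_k$, $b_k$ and $f_{0k}$ gives
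\[
\Phi_\Lambda(p)=\max\{p\cdot r(w)-J(w):b_k=1\text{ for }k\in\Lambda\}.
\]
Since $\Phi_\Lambda$ is finite, Fenchel's duality theorem \cite[Theorem 31.1]{Roc} shows that for every nonempty closed convex $\mathcal C\subset\R^K$,
\begin{equation}\label{eq:dual}
\inf_{p\in\mathcal C}\Phi_\Lambda(p)=\sup\Big\{\inf_{p\in\mathcal C}p\cdot r(w)-J(w):b_k=1\text{ for }k\in\Lambda\Big\}.
\end{equation}
Let
\[
\Wmc_\Lambda\doteq\{w:b_k=1\text{ for }k\in\Lambda,\ r_k(w)=0\text{ for }k\notin\Lambda\}.
\]
A flow in $\Wmc_\Lambda$ may have $r_k(w)<0$ for $k\in\Lambda$, which represents the release of stored customers. A special case of \eqref{eq:dual} is
\begin{equation}\label{eq:G}
G_\Lambda(q)\doteq\inf\{\Phi_\Lambda(p):p_k=q_k\text{ for }k\in\Lambda\}=\sup_{w\in\Wmc_\Lambda}\{q\cdot r(w)-J(w)\}.
\end{equation}

The next lemma turns a flow into an equilibrium, either by removing service or by adding it, without raising the cost.

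\begin{lemma}\label{lem:rearr}
Let $J(w)<\infty$. In each of the following cases there is $w'\in\Smc$ with $J(w')\le J(w)$ and $f'_{0k}=f_{0k}$ for all $k$.
\begin{enumerate}[(a)]
\item If $w\in\Wmc_\Lambda$, one can take $f'\le f$.
\item If $r(w)\ge0$, one can take $b'_k=b_k+y_k$ and $f'_{ki}=f_{ki}+y_k\mu_kP_{ki}$ for $k\in\Kmc$, where
\begin{equation}\label{eq:y}
0\le y_k\le1-b_k,\qquad \mu_ky_k\le r_k(w)+\sum_{i\in\Kmc}\mu_iy_iP_{ik},\qquad k\in\Kmc .
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Consider the vectors $y\in[0,1]^K$ with $y_kd_k\le f_{0k}+\sum_{i\in\Kmc}y_if_{ik}$ for all $k$. They form a nonempty compact set that is closed under coordinatewise maxima. Let $y$ be its largest element, and set $f'_{ki}\doteq y_kf_{ki}$ and $b'_k\doteq y_kb_k$ for $k\in\Kmc$. Then $r(w')\ge0$, and $J(w')\le J(w)$ by homogeneity. Suppose $r_k(w')>0$. Then $y_k=1$, since otherwise $y_k$ could be increased. Hence $r_k(w)\ge r_k(w')>0$, so $k\in\Lambda$ and $b_k'=1$.

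(b) In the same way, \eqref{eq:y} has a largest solution $y$. The second inequality in \eqref{eq:y} says that $r_k(w')\ge0$. If it is strict, maximality forces $b'_k=1$. Subadditivity gives $J(w')\le J(w)$.
\end{proof}

\begin{lemma}\label{lem:formula}
If $c$ is monotone, then \eqref{eq:formula} holds. If $c$ is the $j$th unit vector, then \eqref{eq:single} holds.
\end{lemma}

\begin{proof}
Let $c$ be monotone. A flow of finite cost has $f_{ki}=0$ whenever $P_{ki}=0$. So by \eqref{eq:parts}, with the external arrival rates fixed, $c\cdot r$ is nonincreasing in the remaining rates.

Let $t\ge0$. Every equilibrium lies in some $\Wmc_\Lambda$, so $\Psi(t)\le\max_\Lambda G_\Lambda(tc)$. Lemma \ref{lem:rearr}(a) gives the reverse inequality. Let $t\le0$. By \eqref{eq:dual}, the infimum in \eqref{eq:formula} equals $\sup\{tc\cdot r(w)-J(w):r(w)\ge0\}$. This is $\Psi(t)$ by Lemma \ref{lem:rearr}(b).

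Now let $c$ be the $j$th unit vector and $t\ge0$. By \eqref{eq:dual}, the infimum in \eqref{eq:single} equals
\[
\sup\{tr_j(w)-J(w):b_j=1,\ r_k(w)\ge0\text{ for }k\ne j\}.
\]
An equilibrium either satisfies these constraints or has $r_j=0$, which proves ``$\le$'' in \eqref{eq:single}. Conversely, $\Psi(t)\ge t\gamma_0\ge0$, so it suffices to consider flows in the last display with $r_j(w)\ge0$. For these, Lemma \ref{lem:rearr}(b) has $y_j=0$, and so $r_j(w')\ge r_j(w)$.
\end{proof}

The following elementary fact will be used twice.

\begin{lemma}\label{lem:small}
Let $J'\ge0$ be lower semicontinuous on $\Wmc_\Lambda$, with $J'(w)/|f|\to\infty$ as $|f|\to\infty$. Let $z\in\R^K$ and $x\in\R$ be such that $z\cdot r(w)<x$ whenever $J'(w)=0$. Then $\sup_{\Wmc_\Lambda}\{\eps z\cdot r-J'\}\le\eps x$ for all small $\eps>0$.
\end{lemma}

\begin{proof}
Otherwise there are $\eps_n\downarrow0$ and $w_n$ with $J'(w_n)<\eps_n(z\cdot r(w_n)-x)$. The $w_n$ are bounded by superlinearity. Any limit point has $J'=0$ and $z\cdot r\ge x$, a contradiction.
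\end{proof}

\subsection{Equilibria as nominal flows of other networks.}

Call a network \emph{bounded} if all its interarrival and service laws have compact support in $(0,\infty)$.

\begin{lemma}\label{lem:approx}
Let $w\in\Smc$ have finite cost, and let $\eps>0$. There is a bounded network with data $(\tilde A_k,\tilde S_k,\tilde P)$ and the same set $\Amc$, whose nominal flow $\tilde w$ satisfies $|r(\tilde w)-r(w)|<\eps$, and for which
\[
\mathcal E\doteq\sum_{k\in\Amc}\tilde\lambda_kH(\tilde A_k|A_k)+\sum_{k\in\Kmc}\tilde\nu_k\big[H(\tilde S_k|S_k)+H(\tilde P_{k\cdot}|P_{k\cdot})\big]\le J(w)+\eps .
\]
\end{lemma}

\begin{proof}
We first remove degeneracies. Apply Lemma \ref{lem:rearr}(b) to $(1-\delta)w+\delta w^\circ$. This gives $w'\in\Smc$ with $J(w')\le J(w)$ and $f'\ge\delta f^\circ$. For each $k$, either $b_k=1$ or $r_k(w)=0$. Hence the vector $z_k\doteq\mu_ky_k$ from \eqref{eq:y} satisfies $z\le P^\top z+O(\delta)$, so that $z=O(\delta)$ and $r(w')\to r(w)$ as $\delta\to0$. We may therefore assume that $f_{ki}>0$ exactly when $f^\circ_{ki}>0$. Then all $b_k$ are positive. The matrix $\tilde P_{ki}\doteq f_{ki}/d_k$ allows the same moves as $P$, exits included, and so has spectral radius less than one. Since $w\in\Smc$, the vector $d$ solves the traffic equation with arrival rates $f_{0k}$, service rates $d_k/b_k$ and routing $\tilde P$.

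Next let $S$ be the law of the variable $\xi$ in \eqref{eq:m}. For $x>0$, let $e(x)$ be the infimum of $xH(\tilde S|S)$ over laws $\tilde S$ with mean $1/x$ and compact support in $(0,\infty)$. Set $e(x)\doteq\infty$ for $x\le0$. If $\tilde S_1,\tilde S_2$ have means $1/x_1,1/x_2$ and $x=\tau x_1+(1-\tau)x_2$, then $(\tau x_1\tilde S_1+(1-\tau)x_2\tilde S_2)/x$ has mean $1/x$. So convexity of $H$ shows that $e$ is convex. Further, $e^*(s)\le y$ if and only if
\[
\int(s-y\xi)\,\tilde S(d\xi)-H(\tilde S|S)\le0\quad\text{for all compactly supported }\tilde S.
\]
By the Gibbs variational formula and monotone convergence, this is equivalent to $\EE e^{s-y\xi}\le1$. Thus $e^*=m$, and $m^*$ is the lower semicontinuous envelope of $e$.

We can therefore choose $\tilde S_k$ with $\tilde\mu_k$ arbitrarily close to $d_k/b_k$, and with $\tilde\mu_kH(\tilde S_k|S_k)$ exceeding $m_k^*(d_k/b_k)$ by an arbitrarily small amount. Choose $\tilde A_k$ similarly. By continuity of the solution of the traffic equation, $\tilde\nu$ is close to $d$ and $\tilde\nu_k/\tilde\mu_k$ is close to $b_k$. The result follows from \eqref{eq:J}.
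\end{proof}

\section{Proof of Theorem \ref{thm:main}.}

A \emph{grid of mesh $\sigma$} divides $[0,N]$ into consecutive intervals of length $\sigma$, the last of which may be shorter. We write $\Delta_i$ for the increment over the $i$th interval. A \emph{busy period} of station $k$ is a maximal subinterval of $[0,N]$ on which $Q_k>0$. The station is \emph{busy throughout} an interval if $Q_k>0$ on its closure. Let $\Nmc$ be the number of activities that start by time $N$, including those in progress at time zero.

\subsection{Preliminary estimates.}

\begin{lemma}\label{lem:counts}
Let $\eps,M\in(0,\infty)$.
\begin{enumerate}[(a)]
\item There is $\kappa$ such that $\PP(\Nmc>\kappa N)\le e^{-MN}$ for large $N$.
\item There is $\eta>0$ such that the following holds with probability at least $1-e^{-MN}$, for large $N$. Every union of at most $\eta N$ subintervals of $[0,N]$, of total length at most $\eta N$, contains at most $\eps N$ events.
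\item Let $E_N$ be sets whose probability under $F_k^N$ tends to zero. Then the number of visits to station $k$ that start in $(0,N]$ and have patience in $E_N$ is negligible.
\end{enumerate}
\end{lemma}

\begin{proof}
The sum of $i$ durations of one clock is at most $N$ with probability at most $e^N(\EE e^{-\xi})^i$. This gives (a). Among at most $\kappa N$ independent trials with success probability $\delta$, the probability of $\eps N$ or more successes is at most $2^{\kappa N}\delta^{\eps N}$. Together with (a), this gives (c). It also shows that, for small enough $x>0$, at most $\eps N/2$ activities are shorter than $x$, outside an event of probability $e^{-MN}$. An interval of length $y$ contains at most $1+y/x$ completions of the remaining activities of any one clock. This gives (b).
\end{proof}

The next two lemmas deal with grids that are coarse and fine, respectively, in comparison with the patience times.

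\begin{lemma}\label{lem:coarse}
Let $L=L_N\to\infty$ with $L\le N$, and suppose $F_k^N(xL)\to1$ for all $x>0$. Then, on the grid of mesh $L$, $\sum_i|\Delta_iQ_k|$ is negligible. In particular, $|Q(N)|$ is negligible.
\end{lemma}

\begin{proof}
The sum is at most twice the number of visits to $k$ that are in progress at some grid point $s$. Given $x>0$, such a visit was present at time zero, or is in service at $s$, or started in $[s-xL,s]$, or has patience at least $xL$. There are $o(N)$ visits of the first two kinds. The intervals $[s-xL,s]\cap[0,N]$ number $o(N)$ and have total length at most $2xN$. So Lemma \ref{lem:counts}(b) controls the third kind when $x$ is small, and Lemma \ref{lem:counts}(c) controls the fourth. For the last statement take $L=N$.
\end{proof}

\begin{lemma}\label{lem:fine}
Let $L=L_N\ge1$ with $L=o(N)$. Let $\Gamma\subset\Kmc$ be such that $F_k^N(xL)\to0$ for all $k\in\Gamma$ and $x>0$. Given $\eps,M,\sigma_0\in(0,\infty)$, there is a finite set $\Sigma\subset[\sigma_0,\infty)$ of powers of two with the following property. For large $N$, with probability at least $1-e^{-MN}$, there is $\sigma\in\Sigma$ such that on the grid of mesh $\sigma L$,
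\begin{equation}\label{eq:fine}
\sum_{k\in\Gamma}\ \sum_{i}|\Delta_iX_k|\,\mathbf 1\{k\text{ is not busy throughout interval }i\}\le\eps N .
\end{equation}
\end{lemma}

\begin{proof}
Let $B\ge\sigma_0\vee2$ be a power of two, to be chosen large, and let $\Sigma\doteq\{B^{2l+1}:0\le l<B^2\}$. The busy periods of all stations have total length at most $KN$. So for some $l<B^2$, those with length in $(LB^{2l},LB^{2l+2}]$ have total length at most $KN/B^2$. Put $\beta\doteq LB^{2l}$ and $\sigma\doteq B^{2l+1}$, so that the mesh is $B\beta$. Call a busy period \emph{long} if its length exceeds $\beta$. Counting separately those of length at most $B^2\beta$ and the others, we see that there are at most $2KN/(B^2\beta)$ long busy periods.

Call a grid interval \emph{exceptional} if it is the first one, or if its closure contains an endpoint of a long busy period. The exceptional intervals have total length at most $B\beta+8KN/B$. Let $U$ be the union of the exceptional intervals and of the margins $[s-\beta,s]\cap[0,N]$, where $s$ runs over the grid points. Then $U$ is a union of at most $2N/B+4$ intervals, of total length at most $(8K+1)N/B+o(N)$.

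On an exceptional interval, $|\Delta_iX_k|$ is at most the number of events in it. Consider any other interval, and a station $k\in\Gamma$ that is not busy throughout it. No long busy period of $k$ touches this interval, since it would have to either cover it or have an endpoint in it. A short busy period that touches it cannot start at time zero. Hence, at each endpoint $s$ of the interval, $Q_k(s)$ is at most the number of events in $[s-\beta,s]$. Also, every customer who reneges from $k$ in the interval arrived after time zero and had patience at most $\beta$.

As $\Delta_iX_k=\Delta_iQ_k+\Delta_iR_k$, the left side of \eqref{eq:fine} is at most $5K$ times the number of events in $U$, plus the number of visits to $\Gamma$ with patience at most $LB^{2B^2}$. Choose $B$ so large that Lemma \ref{lem:counts}(b) applies to $U$, and then use Lemma \ref{lem:counts}(c).
\end{proof}

The last estimate is an exponential inequality in which the multiplier may change from one interval to the next. Given vectors $p^1,p^2,\dots$ attached to the intervals of a grid, let $p(s)\doteq p^i$ on the $i$th interval, and
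\begin{equation}\label{eq:Xi}
\Xi\doteq\sum_ip^i\cdot\Delta_iX-\int_0^N\sum_{k\in\Kmc}\Big[a_k(p_k(s))+\mathbf 1_{\{Q_k(s)>0\}}h_k(p(s))\Big]ds .
\end{equation}

\begin{lemma}\label{lem:exp}
Let $\mathcal P\subset\R^K$ be finite, and let $\eps,\kappa\in(0,\infty)$. There is $\sigma_0$ such that for all large $N$, every mesh $\sigma\ge\sigma_0$, every deterministic choice of the $p^i\in\mathcal P$ and every $x\in\R$,
\[
\PP(\Xi\ge xN,\ \Nmc\le\kappa N)\le e^{-(x-\eps)N}.
\]
\end{lemma}

\begin{proof}
We write $\Xi$ as a sum over activities. Consider a service at station $k$ that starts at time $s<N$, with duration $\xi$ and destination $i$. It contributes
\[
\big(p_i(s+\xi)-p_k(s+\xi)\big)\mathbf 1_{\{s+\xi\le N\}}-\int_s^{(s+\xi)\wedge N}h_k(p(u))\,du .
\]
Let $\kappa_1\doteq2\max_{\mathcal P}|p|$ and $y\doteq\max_{\mathcal P}(-h_k(p))^+$. By \eqref{eq:mle}, $\EE e^{y\xi}<\infty$. With $\delta\doteq\eps/(2\kappa)$, choose $\xi_0$ so large that $\EE[e^{\kappa_1+y\xi};\xi>\xi_0]\le\delta$. Writing $p$ for $p(s+)$, define
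\[
Z\doteq\begin{cases}p_i-p_k-h_k(p)\xi,&\xi\le\xi_0,\\ \kappa_1+y\xi,&\xi>\xi_0.\end{cases}
\]
By \eqref{eq:mle} and the definition of $h_k$, averaging $e^Z$ over $(\xi,i)$ gives at most $1+\delta\le e^\delta$. Define $Z$ for an interarrival time in the same way, with $p_k$ in place of $p_i-p_k$ and $a_k(p_k)$ in place of $h_k(p)$. The same $\xi_0$ can be used for all clocks.

The contribution of an activity is at most $Z$, unless $\xi\le\xi_0$ and the activity straddles a grid point. There is at most one such activity for each clock and grid point, and the excess is bounded by a constant depending only on $\mathcal P$ and $\xi_0$. Prescribed initial remainders contribute a bounded amount. Hence, if $\sigma_0$ and $N$ are large, $\Xi\le\sum Z+\eps N/2$, where the sum is over the activities that start afresh before time $N$.

List the activities in order of their starting times. The clock and the starting time of each are determined by the earlier activities and the patience times, while its duration and destination are independent of these. So the products of the factors $e^{Z-\delta}$ form a nonnegative supermartingale. Optional stopping gives $\EE\exp(\sum Z-\delta\Nmc)\le1$, and Markov's inequality completes the proof.
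\end{proof}

\subsection{Proof of the upper bound.}

The following proposition is stated in the generality needed in Section \ref{sec:fail}. Let $L_N\to\infty$ be powers of two, and call the intervals of the grid of mesh $L_N$ \emph{periods}. We allow $L_N\ge N$, in which case there is one period. Let $\mathcal Q$ be a finite set of pairs $(q,\Gamma)$, with $q\in\R^K$ and $\Gamma\subset\Kmc$. An assignment of pairs $(q^l,\Gamma^l)\in\mathcal Q$ to the periods is \emph{valid} if, for each $l$, the stations in $\Gamma^l$ are busy throughout period $l$. Let $Y_N$ be the maximum of $\sum_lq^l\cdot\Delta_lX$ over the valid assignments.

\begin{proposition}\label{prop:upper}
For every $x\in\R$,
\[
\limsup_{N\to\infty}\frac1N\log\PP(Y_N\ge xN)\le-x+\max_{(q,\Gamma)\in\mathcal Q}\ \max_{\Lambda\supset\Gamma}G_\Lambda(q).
\]
In particular, for every $q\in\R^K$,
\begin{equation}\label{eq:upper}
\limsup_{N\to\infty}\frac1N\log\PP(q\cdot X(N)\ge xN)\le-x+\max_{\Lambda\subset\Kmc}G_\Lambda(q).
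\end{equation}
\end{proposition}

\begin{proof}
Let $g$ be a real number larger than the double maximum. For each $(q,\Gamma)\in\mathcal Q$ and $\Lambda\supset\Gamma$, choose $p(q,\Lambda)$ that agrees with $q$ on $\Lambda$ and satisfies $\Phi_\Lambda(p(q,\Lambda))\le g$. Let $\mathcal P$ be the set of these vectors, and $\kappa_1$ the largest value of $|p(q,\Lambda)-q|$.

Fix $\eps$ and $M$. Take $\kappa$ from Lemma \ref{lem:counts}(a), and $\sigma_0$ from Lemma \ref{lem:exp}. Increase $\sigma_0$ so that $|\mathcal P|^{N/\sigma_0+1}\le e^{\eps N}$ for large $N$. Apply Lemma \ref{lem:fine} with $L=1$ and all stations. For large $N$, every $\sigma\in\Sigma$ divides $L_N$.

Suppose that \eqref{eq:fine} holds for some $\sigma\in\Sigma$, and that some valid assignment has value at least $xN$. Consider the $i$th interval of the grid of mesh $\sigma$. Let $\Lambda_i$ be the set of stations busy throughout it, and $(q,\Gamma)$ the pair assigned to the period that contains it. Then $\Lambda_i\supset\Gamma$, and we put $p^i\doteq p(q,\Lambda_i)$. By \eqref{eq:fine},
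\[
\sum_ip^i\cdot\Delta_iX\ge(x-\kappa_1\eps)N .
\]
On the $i$th interval, the integrand in \eqref{eq:Xi} is at most $\Phi_{\Lambda_i}(p^i)\le g$. Therefore $\Xi\ge(x-g-\kappa_1\eps)N$ for this choice of $\sigma$ and $(p^i)$. There are at most $|\Sigma|e^{\eps N}$ such choices, so Lemma \ref{lem:exp} gives
\[
\PP(Y_N\ge xN)\le2e^{-MN}+|\Sigma|\,e^{-(x-g-(\kappa_1+2)\eps)N}.
\]
Let $N\to\infty$, then $\eps\to0$ and $M\to\infty$, and finally let $g$ decrease to the double maximum.
\end{proof}

We now prove the upper bound in Theorem \ref{thm:main}(b). Formula \eqref{eq:formula} was established in Lemma \ref{lem:formula}. Let $\gamma\ge\gamma_0$ and $t\ge0$. We have $tc\cdot R(N)\le tc\cdot X(N)+o(N)$, and $\max_\Lambda G_\Lambda(tc)=\Psi(t)$. Using \eqref{eq:upper} and optimizing over $t$,
\[
\limsup_{N\to\infty}\frac1N\log\PP(c\cdot R(N)\ge\gamma N)\le-C(\gamma).
\]
Let $\gamma\le\gamma_0$, $t\le0$ and $p\ge tc$. If $c\cdot R(N)\le\gamma N$, then $p\cdot R(N)\ge t\gamma N$. By Lemma \ref{lem:coarse}, $|R(N)-X(N)|$ is negligible. Also $G_\Lambda(p)\le\Phi_\Lambda(p)\le\Phi_\emptyset(p)$ for all $\Lambda$. Using \eqref{eq:upper} and optimizing over $p$ and $t$,
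\[
\limsup_{N\to\infty}\frac1N\log\PP(c\cdot R(N)\le\gamma N)\le-C(\gamma).
\]
A closed set is covered by the half lines that start at its nearest points to $\gamma_0$ on either side. This gives the upper bound for closed sets. \hfill\qed

\subsection{Proof of the lower bound.}

We first derive a LLN from the upper bound.

\begin{lemma}\label{lem:lln}
In a bounded network, let $D_k$ be the number of services completed at $k$ by time $N$. Then $D/N\to\nu$ and $R(N)/N\to r(w^\circ)$ in probability.
\end{lemma}

\begin{proof}
The LLN for the primitive sequences gives, in probability,
\begin{equation}\label{eq:bal}
D\le\mu N+o(N),\qquad X(N)=\lambda N+(P^\top-I)D+o(N).
\end{equation}
Since $X(N)\ge-Q(0)$, every weak limit point of $D/N$ is a.s.\ a subsolution of \eqref{eq:traffic}. Hence it is at most $\nu$.

Let $z\doteq(I-P)^{-1}\mathbf 1$. By \eqref{eq:bal}, $z\cdot X(N)=z\cdot\lambda N-|D|+o(N)$. For a law with compact support, $m$ is differentiable at $0$, so $m^*$ vanishes only at $1/\EE\xi$. Thus a flow $w\in\Wmc_\Lambda$ of zero cost has $f_{0k}=\lambda_k$ and $f_{ki}=b_k\mu_kP_{ki}$. Its throughput satisfies $d_k=\mu_k$ for $k\in\Lambda$, and $d_k=(\lambda+P^\top d)_k$ for $k\notin\Lambda$. So $d$ is a supersolution of \eqref{eq:traffic}, and
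\[
z\cdot r(w)=z\cdot\lambda-|d|\le z\cdot\lambda-|\nu|.
\]
Fix $\delta>0$ and let $x\doteq z\cdot\lambda-|\nu|+\delta$. By Lemma \ref{lem:small}, $\max_\Lambda G_\Lambda(\eps z)\le\eps x$ for small $\eps>0$. By \eqref{eq:upper}, $\PP(z\cdot X(N)\ge(x+\delta)N)\to0$. Hence every limit point of $|D|/N$ is at least $|\nu|$, and so $D/N\to\nu$. The second statement follows from \eqref{eq:bal} and Lemma \ref{lem:coarse}.
\end{proof}

We now prove Theorem \ref{thm:main}(a). Let $\gamma\in O$ with $C(\gamma)<\infty$, and let $\tau,w^1,w^2$ attain the minimum in \eqref{eq:mix}. We may assume that $\tau\in(0,1)$, taking $w^1=w^2$ if necessary. Fix $\eps>0$. Lemma \ref{lem:approx} provides bounded networks for $w^1$ and $w^2$, with nominal flows $\tilde w^1,\tilde w^2$ and entropy rates $\mathcal E^1,\mathcal E^2$. Let $\tilde\PP$ be the law under which the activities that start in $[0,\tau N)$ are drawn from the first network, and later ones from the second. The patience laws are unchanged.

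Lemma \ref{lem:lln} applies on $[0,\tau N]$. At time $\tau N$ there are $o(N)$ customers in probability, by Lemma \ref{lem:coarse}, and the activities in progress have bounded remainders. Since Lemma \ref{lem:lln} holds for every admissible sequence of initial states, it also applies on $[\tau N,N]$, conditionally on the past. Thus, in $\tilde\PP$-probability,
\[
R(N)/N\to\tau r(\tilde w^1)+(1-\tau)r(\tilde w^2).
\]
For small $\eps$ it follows that $\tilde\PP(c\cdot R(N)/N\in O)\to1$.

Consider the $\sigma$-field generated by the patience times and the activities that start before $N$. On it, $\log(d\tilde\PP/d\PP)$ is the sum of the log likelihood ratios of those activities. For each clock and each of the two phases, the summands are i.i.d.\ and integrable under $\tilde\PP$, and their number is given by Lemma \ref{lem:lln} and the renewal LLN. Hence, in $\tilde\PP$-probability,
\[
\frac1N\log\frac{d\tilde\PP}{d\PP}\to\tau\mathcal E^1+(1-\tau)\mathcal E^2\le C(\gamma)+\eps .
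\]
Therefore $\PP(c\cdot R(N)/N\in O)\ge\frac12e^{-(C(\gamma)+2\eps)N}$ for large $N$. This proves part (a) and completes the proof of the theorem. \hfill\qed

\section{Proofs of Theorems \ref{thm:nec}, \ref{thm:dich} and \ref{thm:single}.}\label{sec:fail}

\subsection{A patient station.}

When $j$ is patient, the other stations cannot store customers over the times that $j$ needs in order to lose them. This allows one multiplier to be used while $j$ is busy and another while it is not.

\begin{lemma}\label{lem:two}
Suppose $j$ is patient, and let $t\ge0$. Let $q,q'\in\R^K$ satisfy $q'_j=tc_j$, and $q_k\wedge q_k'\ge tc_k$ for $k\ne j$. Then for every $\gamma$,
\[
\limsup_{N\to\infty}\frac1N\log\PP(c\cdot R(N)\ge\gamma N)\le-t\gamma+\max\Big\{\max_\Lambda G_\Lambda(q),\ \max_{\Lambda\ni j}G_\Lambda(q')\Big\}.
\]
\end{lemma}

\begin{proof}
We may take the $L_N$ in the definition of a patient station to be powers of two. Use them to define the periods, and let $\mathcal Q\doteq\{(q,\emptyset),(q',\{j\})\}$. Fix $\eps$ and $M$, and apply Lemma \ref{lem:fine} with $L=L_N$ and $\Gamma=\{j\}$. Suppose \eqref{eq:fine} holds for $\sigma$. Each interval of the grid of mesh $\sigma L_N$ is a union of periods. Assign $(q',\{j\})$ to these periods if $j$ is busy throughout the interval, and $(q,\emptyset)$ otherwise. This assignment is valid. By \eqref{eq:fine},
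\[
tc_jR_j(N)\le tc_jX_j(N)+o(N)\le\sum_lq^l_j\Delta_lX_j+|q_j-q_j'|\eps N+o(N).
\]
For $k\ne j$,
\[
tc_kR_k(N)\le\sum_lq^l_k\Delta_lR_k\le\sum_lq_k^l\Delta_lX_k+(|q|+|q'|)\sum_l|\Delta_lQ_k|,
\]
and the last sum is negligible by Lemma \ref{lem:coarse}. Hence $tc\cdot R(N)\le Y_N+\kappa_1\eps N$ outside an event of probability $2e^{-MN}$, where $\kappa_1$ depends only on $q$ and $q'$. Now apply Proposition \ref{prop:upper}.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{thm:single}.}
Formula \eqref{eq:single} is in Lemma \ref{lem:formula}, and the lower bound follows from Theorem \ref{thm:main}(a). For the upper bound, use Lemma \ref{lem:two} with $q=0$ and any $q'\ge0$ with $q_j'=t$. We have $G_\Lambda(0)\le0$ for all $\Lambda$, and $G_\Lambda(q')\le\Phi_\Lambda(q')\le\Phi_{\{j\}}(q')$ for $\Lambda\ni j$. Optimizing over $q'$ gives the bound $-t\gamma+\Psi(t)$, by \eqref{eq:single}. It remains to optimize over $t\ge0$. \hfill\qed

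\subsection{Time reversal.}

From now on the network is Markovian and stable, with unique bottleneck $j$. Let $q_k\doteq\log(1/\rho_k)$, so that $q\ge t_*c$, with equality only at $j$. For a flow $w$, let $u_k\doteq b_k/\rho_k$ and $u_0\doteq1$. Write $\ell(x|y)\doteq x\log(x/y)-x+y$, with $\ell(0|y)=y$, and $\ell(x|0)=\infty$ for $x>0$. Then \eqref{eq:J} becomes
\[
J(w)=\sum_{k,i=0}^K\ell(f_{ki}\,|\,u_kf^\circ_{ki}).\qquad\text{Let}\quad \hat J(w)\doteq\sum_{k,i=0}^K\ell(f_{ki}\,|\,u_if^\circ_{ki}).
\]
The latter is the cost of the reversed flow in the time reversed network.

\begin{lemma}\label{lem:rev}
For $w\in\Wmc_\Lambda$, $J(w)=q\cdot r(w)+\hat J(w)$.
\end{lemma}

\begin{proof}
Suppose either cost is finite. If $u_k=0$, then $k\notin\Lambda$, so the inflow and the outflow at $k$ are equal. Finiteness forces one of them to vanish, and hence both do. Thus both costs are finite, and, summing in the first term over the pairs with $f_{ki}>0$,
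\[
J(w)-\hat J(w)=\sum_{k,i}f_{ki}\log\frac{u_i}{u_k}+\sum_{k,i}f^\circ_{ki}(u_k-u_i).
\]
The second sum vanishes because $f^\circ$ is balanced at every node. The first equals $\sum_{k\in\Lambda}r_k(w)\log u_k=q\cdot r(w)$.
\end{proof}

If $\hat J(w)=0$, then $f_{ki}=u_if^\circ_{ki}$, and so
\begin{equation}\label{eq:rzero}
r_k(w)=\nu_k\Big(u_k-\sum_{i=0}^KP_{ki}u_i\Big),\qquad k\in\Kmc .
\end{equation}
Let $\bar u_0\doteq1$, $\bar u_j\doteq1/\rho_j$, and $\bar u_k\doteq1+(1/\rho_j-1)\omega_k$ for the other $k$. For $u=\bar u$, the right side of \eqref{eq:rzero} vanishes when $k\ne j$. When $k=j$ it equals $\bar r\doteq\nu_j(1/\rho_j-1)(1-\omega_j)>0$. The criterion \eqref{eq:star} says that $\bar u_k\le1/\rho_k$ for all $k$.

\begin{lemma}\label{lem:imp}
There is $\eta>0$ such that, if $j$ is impatient and the network starts empty, then for $x\in(0,\eta/2)$,
\[
\liminf_{N\to\infty}\frac1N\log\PP(R_j(N)>xN)\ge-xq_j .
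\]
\end{lemma}

\begin{proof}
Construct the network from independent Poisson processes, with rates $\lambda_k$ for the arrivals and $\mu_kP_{ki}$ for the moves from $k$ to $i$. A move is carried out when station $k$ is not empty. Let $Q^\circ$ be the network without reneging driven by the same processes. In this coupling, networks that start ordered stay ordered, and the total difference between them increases only at renegings, by one each time.

The process $Q^\circ$ has stationary law $\pi(y)=\prod_k(1-\rho_k)\rho_k^{y_k}$, and its time reversal $\hat Q$ is again a stable Jackson network \cite[Chapter 2]{Kel}. Let $\kappa$ be the largest mean time to empty, starting from one customer, in either of these networks. By the coupling, adding one customer increases the mean time to empty by at most $\kappa$. So from a state $y$ this mean is at most $\kappa|y|$. By comparison with the stationary version, a network started empty is empty at any given time with probability at least $\pi(0)$.

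Let $\eta\doteq1/(3\kappa)$, let $L=L_N$ be as in the definition of an impatient station, and let $y$ be the state with $\lceil\eta L\rceil$ customers, all at $j$. By Markov's inequality and the strong Markov property, for large $N$ each of $Q^\circ$ and $\hat Q$, started at $y$, is empty at time $L$ with probability at least $\pi(0)/2$. Therefore
\[
\PP_0\big(Q^\circ(L)=y,\ Q^\circ(2L)=0\big)=\frac{\pi(y)}{\pi(0)}\,\PP_y(\hat Q(L)=0)\,\PP_y(Q^\circ(L)=0)\ge\frac{\pi(0)^2}4\,\rho_j^{\lceil\eta L\rceil}.
\]
Take $x'\in(x,\eta/2)$, and let $E$ be the event that $Q^\circ$ performs this cycle $\lceil x'N/(\eta L)\rceil$ times in succession. The cycles fit in $[0,N]$ for large $N$, and $\PP(E)\ge\exp(-x'q_jN-o(N))$.

On $E$, the network with reneging is also empty at the end of each cycle. So in each cycle, $\eta L$ is at most the value of $Q_j$ at the midpoint plus the number of renegings in the cycle. A visit during these cycles lasts at most $2L$. Summing over the cycles, on the grid of mesh $L$ we get
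\[
x'N\le R_j(N)+\sum_i|\Delta_iQ_j|+\#\{\text{visits to stations }k\ne j\text{ with patience at most }2L\}.
\]
The last two terms are negligible, by Lemmas \ref{lem:coarse} and \ref{lem:counts}(c). Hence the limit inferior is at least $-x'q_j$. Let $x'\downarrow x$.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{thm:dich}.}
Let $\gamma_1\doteq c_j\min\{\bar r,\eta/2\}$.

(a) By Lemma \ref{lem:rev} and \eqref{eq:G}, $G_\Lambda(q)\le0$ for all $\Lambda$. Since $t_*c\cdot R(N)\le q\cdot X(N)$, the upper bound $-t_*\gamma$ follows from \eqref{eq:upper}, for all patience laws. If $j$ is impatient, Lemma \ref{lem:imp} with $x=\gamma/c_j$ gives the matching lower bound.

Suppose instead that \eqref{eq:star} holds. Then $b_k\doteq\rho_k\bar u_k$ and $f_{ki}\doteq\bar u_if^\circ_{ki}$ define a flow $w\in\Smc\cap\Wmc_{\{j\}}$. It has $r_j(w)=\bar r$ and, by Lemma \ref{lem:rev}, cost $q_j\bar r$. Mixing it with $w^\circ$ in \eqref{eq:mix} shows that $C(\gamma')\le t_*\gamma'$ for $0\le\gamma'\le c_j\bar r$. The lower bound now follows from Theorem \ref{thm:main}(a).

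(b) Let $k$ be a station at which \eqref{eq:star} fails. Let $P'$ be the restriction of $P$ to $\Kmc\setminus\{j\}$. Define $z\ge0$ by
\[
z_j\doteq0,\qquad z_i\doteq\frac{[(I-P')^{-1}]_{ki}}{\nu_i}\quad\text{for }i\ne j.
\]
Let $\Lambda\ni j$, and let $w\in\Wmc_\Lambda$ have $\hat J(w)=0$. Then $v\doteq u-\bar u$ vanishes at $0$ and at $j$. By \eqref{eq:rzero}, $r_i(w)/\nu_i=((I-P')v)_i$ for $i\ne j$. Consequently
\[
z\cdot r(w)=v_k\le\frac1{\rho_k}-\bar u_k<0 .
\]
By Lemma \ref{lem:rev}, $G_\Lambda(q+\eps z)=\sup_{\Wmc_\Lambda}\{\eps z\cdot r-\hat J\}$. So Lemma \ref{lem:small} gives $\eps>0$ such that $G_\Lambda(q+\eps z)<0$ for all $\Lambda\ni j$.

Each $G_\Lambda$ is convex, and it is finite because $\Wmc_\Lambda$ contains flows with $f=0$, which have finite cost. Hence it is continuous. Let $q'$ be obtained from $q+\eps z$ by replacing its $j$th coordinate $t_*c_j$ by $t_1c_j$. For $t_1>t_*$ close enough to $t_*$, we have $G_\Lambda(q')\le0$ for all $\Lambda\ni j$, and $q_i'\ge q_i\ge t_1c_i$ for all $i\ne j$. Lemma \ref{lem:two} with $t=t_1$ gives the result. \hfill\qed

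\medskip
\noindent\textbf{Proof of Theorem \ref{thm:nec}.}
There are stations $k$ and $j$ with $P_{kj}>0$ and $c_j>c_k$. Take any positive arrival rates on $\Amc$. For $t>0$, choose the service rates so that
\[
1/\rho_j=e^{tc_j},\qquad1/\rho_i=e^{tc_i+1}\quad\text{for }i\ne j .
\]
The network is stable, $t_*=t$, and $j$ is the unique bottleneck. As $\omega_k\ge P_{kj}$, the inequality \eqref{eq:star} fails at $k$ when $t$ is large. Fix such a $t$, fix $\gamma\in(0,\gamma_1)$, and let $\eps\doteq(t_1-t_*)\gamma/3$.

For $l\in\mathbb N$, let $\theta^l$ have $j$th coordinate $1$ and all other coordinates $l^2$. We claim that $\chi^+_{\theta^l}(\gamma)\le-t_1\gamma+\eps$ for some $l$. If not, there are $n_l\ge l^3$ and $T_l\ge l$ such that, with $N=n_lT_l$ and reneging rates $\theta^l$,
\[
\frac1N\log\PP(c\cdot R(N)\ge\gamma N)>-t_1\gamma+\eps .
\]
In the time units of \eqref{eq:scale}, the mean patience is $n_l$ at station $j$ and $n_l/l^2$ elsewhere. So along this sequence Condition \ref{cond} holds and $j$ is patient, with $L_N=n_l/l$. This contradicts Theorem \ref{thm:dich}(b).

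Interchanging the rates $1$ and $l^2$ makes $j$ impatient. The same argument, with Theorem \ref{thm:dich}(a), then yields $\theta'$ with $\chi^-_{\theta'}(\gamma)\ge-t_*\gamma-\eps$. Since $-t_1\gamma+\eps<-t_*\gamma-\eps$, the proof is complete. \hfill\qed

\section{Queues in Series.}

Suppose customers enter at station $1$ and visit the stations $1,\dots,K$ in order. For the total count and general distributions,
\begin{equation}\label{eq:line}
\Psi(t)=\Big(a_1(t)+\max_{k}m_k(-t)\Big)^+,\qquad t\ge0 .
\end{equation}
To prove ``$\le$'', use \eqref{eq:formula}. If $k$ is the largest element of $\Lambda$, take $p_i=t$ for $i\le k$ and $p_i=0$ for $i>k$. If $\Lambda$ is empty, take $p=0$. To prove ``$\ge$'', consider the equilibrium with arrival rate $\alpha$, service rate $x$ at station $k$, and nominal service rates elsewhere. Its cost is at most $a_1^*(\alpha)+m_k^*(x)$, and its total reneging rate is at least $\alpha-x$. Now maximize over $\alpha$ and $x$, and recall that $\Psi(t)\ge0$.

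In the Markovian case let $\lambda\doteq\lambda_1$ and $\mu\doteq\min_k\mu_k$. For $\gamma\ge(\lambda-\mu)^+$, \eqref{eq:line} gives
\[
C(\gamma)=\begin{cases}\gamma\log(\mu/\lambda),&\gamma\le\mu-\lambda,\\ \lambda(1-z^{-1})+\mu(1-z)-\gamma\log z,&\gamma>\mu-\lambda,\end{cases}
\qquad z\doteq\frac{2\lambda}{\gamma+\sqrt{\gamma^2+4\lambda\mu}} .
\]
The second line is the formula found in \cite{ABDW1} for one M/M/1+M queue with $\lambda\ge\mu$. It thus governs excessive reneging in the whole line, for any patience laws, with the slowest server in place of the single one.

Now take two Markovian stations with $\lambda<\mu_1\wedge\mu_2$, and count only the customers who renege at the second. The weights $c=(0,1)$ are not monotone, and \eqref{eq:star} reads $\mu_2\le\mu_1$. When this holds, the decay rate for small $\gamma$ is $\gamma\log(\mu_2/\lambda)$ for all patience laws.

Suppose $\mu_1<\mu_2$. If the second station is impatient, the decay rate for small $\gamma$ is still $\gamma\log(\mu_2/\lambda)$. If it is patient, Theorem \ref{thm:single} applies. The infimum in \eqref{eq:single} is that of
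\[
\lambda(y-1)+\mu_1(e^t/y-1)^++\mu_2(e^{-t}-1)
\]
over $y\ge1$, and it is attained at $y=e^t\wedge(\mu_1e^t/\lambda)^{1/2}$. It follows that the decay rate for small $\gamma$ is $\gamma\bar t$, where $\bar t$ is the largest root of
\[
2\sqrt{\lambda\mu_1e^{t}}+\mu_2e^{-t}=\lambda+\mu_1+\mu_2 .
\]
Since $2\sqrt{\mu_1\mu_2}<\mu_1+\mu_2$, we have $\bar t>\log(\mu_2/\lambda)$. For example, with $\lambda=1$, $\mu_1=2$ and $\mu_2=8$, the two decay rates are approximately $2.08\,\gamma$ and $2.61\,\gamma$. In this network the LLN reneging rates are zero and the total count obeys the paradox, yet the decay rate at the second station depends on the ratio $\theta_1/\theta_2$.

\end{document}
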